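\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thr}{Theorem}
\newtheorem{lm}[thr]{Lemma}

\newcommand{\cn}{\mathbb{C}^n}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Smoothing by averaging]{Smoothing $m$-subharmonic functions by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U05, 32Q15}
\keywords{Richberg theorem, $m$-subharmonic function, K\"ahler manifold, regularisation}

\begin{document}

\begin{abstract}
We give a short proof of Pli\'s's Richberg type theorems for $m$-subharmonic functions on K\"ahler manifolds. Averaging over small geodesic balls replaces the solution of the complex Hessian equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\beta)$ be a K\"ahler manifold of dimension $n$, let $1\leq m\leq n$, and write $dd^c=i\partial\bar\partial$. A real $(1,1)$-form $\alpha$ is \emph{$m$-positive} if $\alpha^k\wedge\beta^{n-k}\geq0$ for $k=1,\ldots,m$, and \emph{strictly $m$-positive} if all these inequalities are strict. An upper semicontinuous, locally integrable function $u$ is \emph{$m$-subharmonic} if
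\begin{equation}\label{def}
dd^cu\wedge dd^cu_1\wedge\ldots\wedge dd^cu_{m-1}\wedge\beta^{n-m}\geq0
\end{equation}
whenever the $u_j$ are $\mathcal C^2$ functions on an open subset and the forms $dd^cu_j$ are $m$-positive there. It is \emph{strictly $m$-subharmonic} if, in addition, each $\varphi\in\mathcal C_0^\infty$ has a positive multiple $t\varphi$ for which $u+t\varphi$ is $m$-subharmonic. Given a smooth closed real $(1,1)$-form $\omega$, we call $u$ \emph{(strictly) $\omega$-$m$-subharmonic} when its sums with local potentials of $\omega$ are (strictly) $m$-subharmonic.

For the Euclidean form on $\cn$, the setting of B\l ocki \cite{b}, convolution preserves $m$-subharmonicity. For a general $\beta$ the cone of $m$-positive forms varies from point to point, so convolution in a chart need not preserve it. Nevertheless, Pli\'s \cite[Theorems 1 and 2]{p} extended Richberg's approximation theorem \cite{r} as follows.

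\begin{thr}\label{compact}
Let $M$ be compact and let $\omega$ be a K\"ahler form on it. For every continuous $\omega$-$m$-subharmonic function $u$ and every $h>0$, some smooth strictly $\omega$-$m$-subharmonic function $\psi$ satisfies $u\leq\psi\leq u+h$ on $M$.
\end{thr}

\begin{thr}\label{general}
Let $M$ be arbitrary. For every continuous strictly $m$-subharmonic function $u$ and every continuous function $h>0$, some smooth strictly $m$-subharmonic function $\psi$ satisfies $u\leq\psi\leq u+h$ on $M$.
\end{thr}

We derive both theorems from a property of the usual average over geodesic balls. Let $\dist$ be the geodesic distance of $\beta$, normalised so that $dd^c|z|^2$ gives the Euclidean distance, and let $\lambda$ be the Lebesgue measure on $\cn$. Fix $\chi\in\mathcal C^\infty(\mathbb R)$, positive on $(-\infty,1)$ and zero on $[1,\infty)$, with $\int_{\cn}\chi(|w|^2)\,d\lambda=1$. For a continuous function $u$ put
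\begin{equation}\label{average}
u_\e(x)=\frac{\int_M u(y)\,\chi\big(\dist^2(x,y)/\e^2\big)\,\beta^n(y)}{\int_M \chi\big(\dist^2(x,y)/\e^2\big)\,\beta^n(y)}.
\end{equation}
Recall that $\dist^2$ is smooth near the diagonal. So, near any compact set, $u_\e$ is defined and smooth for small $\e>0$, and it tends uniformly to $u$ as $\e\to0$.

\begin{thr}\label{tool}
Let $\omega$ be a smooth closed real $(1,1)$-form, possibly zero, and let $u$ be continuous and $\omega$-$m$-subharmonic on $M$. If $K\subset M$ is compact and $\delta>0$, then $\omega+\delta\beta+dd^cu_\e$ is $m$-positive on $K$ for all sufficiently small $\e$.
\end{thr}

The idea is that a K\"ahler metric is Euclidean on a ball of radius $\e$ up to a relative error $O(\e^2)$, while two derivatives of the kernel cost $\e^{-2}$. These factors cancel, and the remaining error is bounded by the oscillation of $u$ on the ball. In Theorem \ref{compact} one can then take simply $\psi=(1-s)u_\e+h/2$ with $s$ and $\e$ small. Besides calculus and K\"ahler normal coordinates, the proofs use only G\aa rding's algebraic inequality \eqref{garding}.

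The proof in \cite{p} rests on the smooth solvability of the Dirichlet problem for the Hessian equation, obtained there from boundary estimates and the second order estimate of Hou, Ma and Wu \cite{hmw}. We neither use nor reprove that result. Harvey, Lawson and Pli\'s \cite[Example 1.8]{hlp} take the same route. Lu and Nguyen \cite{ln} and Guedj and Lu \cite[Theorem 1.7]{gl} solve Hessian equations on the compact manifold instead. Their results also cover discontinuous functions and, in \cite{gl}, Hermitian metrics, which are not considered here.

Averages of the type \eqref{average} go back to Greene and Wu \cite{gw} and to Demailly \cite[Section 8]{d1}, \cite{d2}, who estimated their complex Hessian in the plurisubharmonic case $m=n$. For $m<n$ the closest work known to us is that of Cheng and Xu \cite{cx1,cx2}; see also Chu and Liu \cite{cl}. Cheng and Xu remark in \cite[Section 2]{cx1} that Demailly's estimates do not appear to extend to Hessians with negative eigenvalues, and they use sup-convolution instead. They too exploit the second order flatness of $\beta$, and in \cite{cx2} they control the loss of positivity by the modulus of continuity. A sup-convolution, however, is only semiconvex and satisfies the cone condition in the viscosity sense. It would still have to be mollified in charts and glued, as is done for quasi-plurisubharmonic functions in \cite{flzz}. Theorem \ref{tool} passes from \eqref{def} to a smooth function in one step, with no viscosity theory, and gluing is needed only for noncompact $M$.

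\section{Proof of Theorem \ref{tool}}

G\aa rding's inequality (\cite{g}, see also \cite[Section 2]{b}) will be used in the form
\begin{equation}\label{garding}
\alpha_1\wedge\ldots\wedge\alpha_m\wedge\beta^{n-m}\geq0\quad\text{for $m$-positive }\alpha_1,\ldots,\alpha_m.
\end{equation}
Expanding $(\alpha+\alpha')^k\wedge\beta^{n-k}$, we see that a sum of two $m$-positive forms is $m$-positive, and strictly so if one of the summands is. Semipositive forms are $m$-positive, and positive definite forms are strictly $m$-positive.

In a holomorphic chart let $G$ be the coefficient matrix of $\beta$, and put $E=G^{-1/2}$. A form with coefficient matrix $A$ has the matrix $EAE$ in the $\beta$-unitary frame determined by $E$. In this frame the quotient $\alpha_1\wedge\ldots\wedge\alpha_m\wedge\beta^{n-m}/\beta^n$ is a symmetric multilinear function $\sigma$ of the matrices of $\alpha_1,\ldots,\alpha_m$, and $\sigma$ does not depend on the point. Write $\sigma_k(A)=\sigma(A,\ldots,A,I,\ldots,I)$, with $A$ repeated $k$ times, so that $\sigma_0=1$. Then $m$-positive and strictly $m$-positive forms correspond to the fixed cones of Hermitian matrices
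$$\Gamma=\{\sigma_1\geq0,\ldots,\sigma_m\geq0\},\qquad \Gamma^+=\{\sigma_1>0,\ldots,\sigma_m>0\}.$$
The first lemma is a form of the standard duality for these cones.

\begin{lm}\label{cone}
Let $u$ be $m$-subharmonic in a chart $U$, and let $0\leq\theta\in\mathcal C_0^\infty(U)$. Then
$$S=\int\theta\,E\,(u_{j\bar k})\,E\,d\lambda\ \in\ \Gamma,$$
where the derivatives $u_{j\bar k}=\partial_j\bar\partial_ku$ are taken in the sense of distributions.
\end{lm}

\begin{proof}
Let $\alpha$ be a smooth strictly $m$-positive form on $U$, not necessarily closed, and let $x\in U$. Strict $m$-positivity is an open condition, so $\alpha(x)$ lies in the interior of a simplex whose vertices $\gamma_0,\ldots,\gamma_{n^2}$ are strictly $m$-positive at $x$. Extend the $\gamma_l$ with constant coefficients. Each of them is $dd^c$ of a quadratic polynomial and is $m$-positive near $x$. Moreover $\alpha=\sum f_l\gamma_l$ near $x$, where the barycentric coordinates $f_l$ are smooth and positive. By multilinearity, \eqref{def} therefore holds with arbitrary smooth strictly $m$-positive forms in place of the $dd^cu_j$.

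Apply this to forms whose matrices in the unitary frame are constant, and test against $\theta$. We get
$$\sigma(S,A_1,\ldots,A_{m-1})\geq0\quad\text{for all }A_1,\ldots,A_{m-1}\in\Gamma^+.$$
Let $J=\{t>0: S+tI\in\Gamma^+\}$. This set is open and contains all large $t$. If $t\in J$ and $A=S+tI$, then for $1\leq k\leq m$
$$\sigma_k(A)=\sigma(S,\underbrace{A,\ldots,A}_{k-1},I,\ldots,I)+t\sigma_{k-1}(A)\geq t\sigma_{k-1}(A),$$
so $\sigma_k(A)\geq t^k$. Hence $J$ is also closed in $(0,\infty)$. Thus $J=(0,\infty)$, and letting $t\to0$ gives $S\in\Gamma$.
\end{proof}

Since $\beta$ is K\"ahler, each $x\in K$ is the centre of holomorphic coordinates in which
\begin{equation}\label{normal}
G(0)=I,\qquad dG(0)=0.
\end{equation}
They are obtained from one of finitely many fixed charts by a polynomial substitution of degree two whose coefficients depend continuously on $x$. So they are defined on a ball of radius independent of $x$, and on this ball $G$, $E$, $\omega$ and $\dist^2$ have $\mathcal C^4$ bounds independent of $x$. In the rest of the section $\e$ is small and all constants are independent of $x\in K$ and $\e$.

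We write $O_2(\e^2)$ for a function whose $\mathcal C^2$ norm on $\{|z|\leq1,\ |w|\leq3\}$ is $O(\e^2)$. By \eqref{normal},
\begin{equation}\label{flat}
E(\e w)=I+O_2(\e^2),\qquad \det G(\e w)=1+O_2(\e^2).
\end{equation}
Put $\kappa(w)=\chi(|w|^2)$. The second lemma compares \eqref{average} with the Euclidean convolution.

\begin{lm}\label{kernel}
In these coordinates, for $|z|\leq1$,
$$u_\e(\e z)=\int_{|w|\leq3}u(\e w)\,\big(\kappa(z-w)+O_2(\e^2)\big)\,d\lambda(w),$$
where the term $O_2(\e^2)$ does not depend on $u$.
\end{lm}

\begin{proof}
By \eqref{normal}, the length of a curve in a small ball $\{|z|\leq3r\}$ is its Euclidean length times $1+O(r^2)$. A curve which joins two points of $\{|z|\leq r\}$ and leaves the larger ball is longer than the segment between them. Hence $\dist(z,w)=(1+O(r^2))|z-w|$ for $|z|,|w|\leq r$. So the smooth function $\dist^2(z,w)-|z-w|^2$ is $O(|z|^4+|w|^4)$, its derivatives of order at most three vanish at the origin, and Taylor's formula gives
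$$\e^{-2}\dist^2(\e z,\e w)=|z-w|^2+O_2(\e^2).$$
For $|z|\leq1$ the geodesic ball of radius $\e$ about $\e z$ lies in the coordinate ball of radius $3\e$. Substitute $y=\e w$ in \eqref{average}. Up to a common constant factor, the weight in both integrals becomes
$$\chi\big(\e^{-2}\dist^2(\e z,\e w)\big)\det G(\e w)=\kappa(z-w)+O_2(\e^2).$$
Its integral over $\{|w|\leq3\}$ is $1+O_2(\e^2)$, and dividing by this integral proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
As in Friedrichs' commutator lemma \cite{f}, we put all derivatives on the kernel. Fix $x\in K$ and use the coordinates above. Since $(u+c)_\e=u_\e+c$ for a constant $c$, we may assume that $u(x)=0$. Put $v(w)=u(\e w)$. By uniform continuity near $K$, we have $|v|\leq\eta$ on $\{|w|\leq3\}$, where $\eta=\eta(\e)$ is independent of $x$ and tends to $0$ with $\e$.

Differentiate the formula of Lemma \ref{kernel} twice at $z=0$. As $\kappa$ is even, we obtain
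\begin{equation}\label{first}
(u_\e)_{j\bar k}(0)=\e^{-2}\int v\,\kappa_{j\bar k}\,d\lambda+O(\eta).
\end{equation}
Next let $\theta(z)=\e^{-2n}\kappa(z/\e)$. The definition of distributional derivatives, the substitution $z=\e w$ and \eqref{flat} give
\begin{equation}\label{second}
\begin{split}
\sum_{a,b}\int\theta\,E_{ja}u_{a\bar b}E_{bk}\,d\lambda
&=\e^{-2}\sum_{a,b}\int v\;\partial_a\bar\partial_b\big[\kappa(w)E_{ja}(\e w)E_{bk}(\e w)\big]\,d\lambda\\
&=\e^{-2}\int v\,\kappa_{j\bar k}\,d\lambda+O(\eta).
\end{split}
\end{equation}
If $W$ is the coefficient matrix of $\omega$, then $\int\theta\,EWE\,d\lambda=W(0)+O(\e)$. Comparing \eqref{first} with \eqref{second}, we find
$$W(0)+\big((u_\e)_{j\bar k}(0)\big)=\int\theta\,E\big(W+(u_{j\bar k})\big)E\,d\lambda+O(\eta+\e).$$
The integral belongs to $\Gamma$, by Lemma \ref{cone} applied to the sum of $u$ and a local potential of $\omega$. For small $\e$, independently of $x$, the error term plus $\delta I$ is positive definite. Since $G(0)=I$, the form $\omega+\delta\beta+dd^cu_\e$ is $m$-positive at $x$.
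\end{proof}

\section{Approximation}

A smooth function $\psi$ with $dd^c\psi$ strictly $m$-positive is strictly $m$-subharmonic. Indeed, for $\varphi\in\mathcal C_0^\infty$ and small $t\geq0$ the form $dd^c(\psi+t\varphi)$ is $m$-positive, and \eqref{garding} gives \eqref{def}.

\begin{proof}[Proof of Theorem \ref{compact}]
Here $h$ is a constant; a positive continuous function can be replaced by its minimum. Choose $s\in(0,1)$ with $s\max|u|<h/4$, and then $\delta>0$ with $\delta\beta<s\omega$. By Theorem \ref{tool} with $K=M$, there is $\e$ such that $\omega+\delta\beta+dd^cu_\e$ is $m$-positive and $|u_\e-u|<h/4$. Put
$$\psi=(1-s)u_\e+h/2.$$
Then $u<\psi<u+h$, and
$$\omega+dd^c\psi=(1-s)(\omega+\delta\beta+dd^cu_\e)+\big(s\omega-(1-s)\delta\beta\big)$$
is strictly $m$-positive, because the last term is positive definite.
\end{proof}

On a noncompact manifold a single $\e$ may not suffice. We use Richberg's gluing argument (\cite{r}; compare \cite[Chapter I, Section 5.E]{d3} and \cite{hlp}), with a regularised maximum defined by an implicit equation.

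\begin{proof}[Proof of Theorem \ref{general}]
Take a locally finite family of coordinate balls $U_j=\{|z|<2\}$, each relatively compact in its chart, such that the balls $U_j'=\{|z|<1\}$ cover $M$. Let $\varphi_j\in\mathcal C_0^\infty(M)$ equal $3-|z|^2$ near $\bar U_j$. The function $u+t\varphi_j$ is $m$-subharmonic for $t=0$ and for some $t>0$, hence for all intermediate $t$, since \eqref{def} is linear in $u$. So we can choose $\delta_j>0$ such that $u+2\delta_j\varphi_j$ is $m$-subharmonic and $4\delta_j<h$ on $\bar U_j$. Near $\bar U_j$ define
$$v_j=(u+2\delta_j\varphi_j)_{\e_j}-\delta_j\varphi_j.$$
The form $-\delta_jdd^c\varphi_j$ is positive definite on $\bar U_j$. By Theorem \ref{tool} with $\omega=0$, we can take $\e_j$ so small that, on $\bar U_j$, the form $dd^cv_j$ is strictly $m$-positive and $|v_j-u-\delta_j\varphi_j|<\delta_j$. Then
\begin{equation}\label{local}
v_j>u+\delta_j\ \text{ on }U_j',\qquad v_j<u\ \text{ on }\partial U_j,\qquad v_j<u+h\ \text{ on }\bar U_j.
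\end{equation}

Fix a smooth convex function $F$ on $\mathbb R$ with $F=0$ on $(-\infty,0]$ and $F(1)=1$. Note that $F,F'\geq0$, and $F'>0$ wherever $F>0$. Put
$$\Phi(x,t)=\sum_{j:\ x\in U_j}F\Big(\frac{v_j(x)-t}{\delta_j}\Big).$$
This function is smooth on the open set $\{(x,t):t>u(x)\}$. Indeed, the sum is locally finite, and by \eqref{local} its $j$-th term vanishes near every point of this set with $x\in\partial U_j$. Also by \eqref{local},
$$\Phi(x,u(x))>1,\qquad\Phi(x,u(x)+h(x))=0.$$
Moreover $\partial\Phi/\partial t<0$ wherever $\Phi>0$. Hence the equation $\Phi(x,\psi(x))=1$ has a unique solution $\psi(x)$, and $u<\psi<u+h$. By the implicit function theorem, $\psi$ is smooth.

Put $f_j=(v_j-\psi)/\delta_j$ and $a_j=F'(f_j)/\delta_j\geq0$. Applying $dd^c$ to the identity $\sum F(f_j)=1$, we get
$$\Big(\sum a_j\Big)dd^c\psi=\sum a_j\,dd^cv_j+\sum F''(f_j)\,i\partial f_j\wedge\bar\partial f_j.$$
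At each point some $a_j$ is positive, so the first sum on the right is strictly $m$-positive. The second sum is semipositive. Therefore $dd^c\psi$ is strictly $m$-positive.
\end{proof}

\end{document}
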